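\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{org}{Organization}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\HMt}{\widetilde{HM}}
\newcommand{\HMb}{\overline{HM}}
\newcommand{\HMc}{\check{H}M}
\newcommand{\Kh}{\widetilde{Kh}_{\mathrm{odd}}}
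\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}

\title{Monopole grading modulo four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an absolute $\Z/4$-grading on monopole Floer homology with $2$ inverted, for which the cobordism maps and the surgery exact triangle have the same degrees as in framed instanton homology. The grading is the eigenspace decomposition of a normalized charge conjugation. As an application, we show that in characteristic different from $2$, the differential $d^r$ of the spectral sequence $\Kh(L)\Rightarrow\HMt(-\Sigma_2(L))$ vanishes for even $r$ and has quantum degree $2r-2$ modulo $8$ for odd $r$, which proves Baldwin's grading conjecture modulo $8$ for this spectral sequence. We also prove a $\Z/4$-graded form of Kronheimer--Mrowka's conjecture for all Dehn surgeries on knots admitting lens space surgeries.
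\end{abstract}
\maketitle

\section{Introduction}

Framed instanton homology $I^\sharp(Y)$ and the tilde version $\HMt(Y)$ of monopole Floer homology share many formal properties, and Kronheimer--Mrowka \cite[Conjecture 7.24]{KM10} conjectured that they are isomorphic over $\C$. One piece of structure has been available only on the instanton side. Scaduto \cite[Proposition 7.1]{Sca15} showed that $I^\sharp(Y)$ has an absolute $\Z/4$-grading. A cobordism $W:Y_0\to Y_1$ carrying the bundle dual to a surface $\nu$ induces a map of degree
\begin{equation}\label{eq: deg}
\begin{gathered}
\deg(W,\nu)=\deg(W)+2\,\nu\cdot\nu\pmod 4,\\
\deg(W)=-\tfrac32\big(\chi(W)+\sigma(W)\big)+\tfrac12\big(b_1(Y_1)-b_1(Y_0)\big).
\end{gathered}
\end{equation}
The comparisons of the two theories for surgeries on L-space knots \cite{LPS22} and for almost-rational plumbings \cite{ABDS22} only match the $\Z/2$-gradings. This leaves the problem of finding the $\Z/4$-grading in monopole theory.

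The usual gradings do not solve this problem. A monopole cobordism map is a sum over spin$^c$ structures, and the degree of a summand depends on $c_1^2$. Moreover, the three generators of $\HMt(\Sigma(2,3,7))$ have rational gradings $0,0,-1$, whereas those of $I^\sharp(\Sigma(2,3,7);\C)$ lie in the three different degrees $0,2,3$.

A grading is also missing for double branched covers. Let $h$ and $q$ be the homological and quantum gradings on Khovanov homology, and let $\delta=q/2-h$. Baldwin \cite[Conjecture 1.1]{Bal11} conjectured that every page of the Ozsv\'ath--Szab\'o spectral sequence \cite{OS05} inherits a quantum grading for which $d^r$ has degree $2r-2$, or equivalently $\delta$-degree $-1$. Greene \cite[Conjecture 8.1]{Gre13} had earlier conjectured that the Floer homology of the double branched cover of a knot has a $\delta$-grading, and he verified Baldwin's conjecture for almost alternating links (see \cite{Bal11}). For arbitrary links, the $\delta$-grading is known to survive modulo $2$ in the monopole spectral sequence, by Bloom \cite{Blo11} over $\Z/2$ and by Qiu--Ye \cite{QY26} over $\Z$.

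In this paper, we obtain both gradings modulo $4$ from the signs by which charge conjugation acts on the orientations of the moduli spaces. These signs are invisible over $\Z/2$, so we use the local system, the exact triangle, and the spectral sequence over $\Z$ of Qiu--Ye \cite{QY26}.

Several earlier results are close to our construction. For a closed $4$-manifold, our sign computation is Witten's formula $SW(\bar\fs)=(-1)^{(\chi+\sigma)/4}SW(\fs)$ \cite{Wit94}. Over $\Z/2$, conjugation followed by a continuation map is the involution of Hendricks--Manolescu \cite{HM17}, and F.~Lin \cite{Lin19} extended its monopole version to the cube of resolutions. Lin--Ruberman--Saveliev \cite{LRS23} studied the action of the covering involution on the exact triangle over $\Q$. In the direction opposite to ours, Baldwin--Sivek \cite{BS22} used the instanton grading to obtain a conjugation symmetry of instanton cobordism maps.

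We turn to the statements. All manifolds are connected and oriented. We write $HM$ for any of the completed groups $\HMc,\widehat{HM},\HMb$ of \cite{KM07} or for Bloom's group $\HMt$ \cite{Blo11}. For the last one, $3$-manifolds carry a base point and cobordisms carry a path. For a framed oriented link $\eta\subset Y$, we write $HM(Y;\eta)$ for the homology with Qiu--Ye's local system (see \S\ref{subsec: local}). It is the ordinary group when $\eta$ is empty.

\begin{theorem}\label{thm: grading}
Over any commutative ring $R$ in which $2$ is invertible, there is a canonical decomposition
\[HM(Y;\eta)=\bigoplus_{a\in\Z/4}HM_{[a]}(Y;\eta)\]
with the following properties.
\begin{enumerate}
\item It lifts the canonical $\Z/2$-grading, and $\HMt(S^3)$ lies in degree $0$.
\item The $U$-action has degree $0$.
\item For a cobordism $(W,\nu):(Y_0,\eta_0)\to(Y_1,\eta_1)$, the map $HM(W;\nu)$, summed over all spin$^c$ structures, is homogeneous of degree $\deg(W,\nu)$.
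\end{enumerate}
\end{theorem}

Recall that a \emph{surgery triad} $(Y_0,Y_1,Y_2)$ consists of the Dehn fillings of a manifold $M$ with torus boundary along curves $\gamma_t$ satisfying $\gamma_t\cdot\gamma_{t+1}=-1$ for $t\in\Z/3$. Let $W_t:Y_t\to Y_{t+1}$ be the $2$-handle cobordisms. The degrees in the next theorem are those of the instanton triangle.

\begin{theorem}\label{thm: triangle}
For every surgery triad, there is an exact triangle over $R$
\[\xymatrix{HM(Y_0)\ar[rr]^{F_0}&&HM(Y_1)\ar[dl]^{F_1}\\&HM(Y_2)\ar[lu]^{F_2}&}\]
in which $F_t$ has degree $\deg(W_t)$ if $W_t$ is spin and degree $\deg(W_t)+2$ otherwise. Exactly one of the three cobordisms is not spin.
\end{theorem}

From now on, $\bF$ is a field of characteristic different from $2$. A diagram of an oriented link $L\subset S^3$ determines a spectral sequence \cite[Theorem 1.6]{QY26}
\begin{equation}\label{eq: ss}
E^2=\Kh(L;\bF)\Longrightarrow\HMt(-\Sigma_2(L);\bF)
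\end{equation}
from the reduced odd Khovanov homology \cite{ORS13}, in which $d^r$ raises $h$ by $r$.

\begin{theorem}\label{thm: differentials}
For every link $L$, the spectral sequence \eqref{eq: ss} has the following properties.
\begin{enumerate}
\item The differential $d^r$ vanishes for every even $r\ge2$.
\item Every page inherits the quantum grading modulo $8$, and $d^r$ has degree $2r-2$. Equivalently, every page inherits the $\delta$-grading modulo $4$, and $d^r$ has degree $-1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor: width}
If $\Kh(L;\bF)$ is supported in at most three consecutive $\delta$-gradings, then every page of \eqref{eq: ss} inherits the integer quantum grading, and $d^r$ has degree exactly $2r-2$.
\end{corollary}

For a knot, the grading on the limit can be described without a diagram. Our convention is that the right-handed trefoil has signature $-2$.

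\begin{theorem}\label{thm: limit}
Let $K$ be a knot with signature $\sigma$, and let $\tau$ be the action of the covering involution on $\HMt(-\Sigma_2(K);\bF)$. For $a\in\Z/4$ and $\epsilon\in\Z/2$, the $(-1)^\epsilon$-eigenspace of $\tau$ in $\HMt_{[a]}(-\Sigma_2(K);\bF)$ is isomorphic to the part of $E^\infty$ with
\[\tfrac32(q+\sigma)-h\equiv a\pmod 4\quad\text{and}\quad\tfrac12(q+\sigma)\equiv\epsilon\pmod 2.\]
In particular, the $\delta$-grading modulo $4$ on the limit is $a+2\epsilon-\sigma/2$.
\end{theorem}

\begin{remark}
The conjectures of Baldwin and Greene were stated for integer gradings on Heegaard Floer homology, and Baldwin's spectral sequence is over $\Z/2$. We do not prove them in that form. Our method gives nothing in characteristic $2$, where Theorem \ref{thm: differentials}(1) is in fact false. Indeed, the reduced Khovanov homology of $T_{3,4}$ over $\Z/2$ has one generator for each $h\in\{0,2,3,4,5\}$, and only the one with $h=4$ has even $\delta$-grading. The limit has dimension $3$, so $d^2$ or $d^4$ is nonzero (cf.\ \cite{Bal11}).
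\end{remark}

Finally, we compare the new grading with the instanton one. The \emph{formal L-spaces} of Greene--Levine \cite{GL16} form the smallest class of rational homology spheres that contains $S^3$, and that contains a member of a triad whenever it contains the other two and the order of its first homology is the sum of theirs. This class includes the lens spaces and the double branched covers of quasi-alternating links.

\begin{theorem}\label{thm: instanton}
There is an isomorphism $\HMt(Y;\C)\cong I^\sharp(Y;\C)$ of absolutely $\Z/4$-graded vector spaces in each of the following cases.
\begin{enumerate}
\item $Y$ is a formal L-space.
\item $Y=S^3_r(K)$ for any $r\in\Q$, where $K$ is a nontrivial knot on which some integral surgery is a formal L-space.
\item $Y=-\Sigma_2(K)$, where $K$ is a knot with $\Kh(K;\C)$ supported in $\delta$-gradings of one parity.
\end{enumerate}
\end{theorem}

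The second case covers all surgeries on torus knots and Berge knots, and hence the Brieskorn spheres $\pm\Sigma(p,q,pqk\pm1)$.

\begin{org}
In \S\ref{sec: conjugation}, we normalize the conjugation and prove Theorem \ref{thm: grading}. In \S\ref{sec: triangle}, we compute the degrees in the triangle. In \S\ref{sec: ss}, we let the conjugation and the covering involution act on the cube of resolutions, and prove Theorems \ref{thm: differentials} and \ref{thm: limit}. In \S\ref{sec: instanton}, we prove Theorem \ref{thm: instanton}. In \S\ref{sec: further}, we list two remaining questions.
\end{org}

\section{Conjugation}\label{sec: conjugation}

In this section, we prove Theorem \ref{thm: grading}. The first three subsections collect what we need from \cite{KM07,Blo11,QY26}. We adjoin a square root $i$ of $-1$ to the coefficient ring, and remove it at the end of the proof.

\subsection{Kronheimer--Mrowka's orientations}

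For a cobordism $W:Y_0\to Y_1$, set
\[\iota(W)=\tfrac12\big(\chi(W)+\sigma(W)+b_1(Y_1)-b_1(Y_0)\big)=b^+(W)+b_1(Y_1)-b_1(W).\]
Since $\iota(W)$ is an integer and $\iota(W)-\deg(W)=2(\chi(W)+\sigma(W))$, we have
\begin{equation}\label{eq: iota}
\deg(W)\equiv\iota(W)+2\big(b_1(Y_1)-b_1(Y_0)\big)\pmod 4.
\end{equation}
Both $\iota$ and $\deg$ are additive under composition.

Let $\fa$ be a critical point in the blown-up configuration space of $(Y,\fs)$. Choose a reducible configuration $\fa_0$ with the zero perturbation, and a path $z$ from $\fa$ to $\fa_0$. The linearized equations along $z$ define a Fredholm operator $P_z(\fa,\fa_0)$, whose index we denote by $n(\fa)$. The following facts are from \cite[\S\S20.3, 22.4, 25.2, and 25.4]{KM07}.

\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} The set $\Lambda(\fa)$ consists of the two orientations of $\det P_z(\fa,\fa_0)$, and $n(\fa)$ reduces to the canonical $\Z/2$-grading. Two choices of $(\fa_0,z)$ differ by gluing on an operator between reducibles. This operator deforms canonically to the sum of an invertible operator on forms and a complex linear Dirac operator. Its complex orientation identifies the two descriptions of $\Lambda(\fa)$.

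\item\label{O2} Let $\gamma$ be a trajectory from $\fa$ to $\fb$, whose linearization has index $\gr(\gamma)$. The moduli space is oriented by gluing the linearization to an operator $P(\fb,\fa_0)$ to obtain an operator $P(\fa,\fa_0)$. For these choices, $\gr(\gamma)=n(\fa)-n(\fb)$.

\item\label{O3} Let $\gamma$ be a solution on $W$ from $\fa$ to $\fb$. After gluing on the chosen paths at both ends, its linearization deforms to the sum of a Dirac operator of some complex index $k$ and the operator $d^*+d^+$ of index $-\iota(W)$. Hence
\[\gr(\gamma)=n(\fa)-n(\fb)+2k-\iota(W).\]
The moduli space is oriented by the complex orientation of the first summand and the homology orientation of the second. The latter is an orientation of $H^1(W;\R)\oplus I^+(W)\oplus H^1(Y_1;\R)$.
\end{enumerate}

Reducible moduli spaces are oriented by the same determinant lines, together with the real normal direction to the boundary of the blow-up. For a family of metrics, one also uses an orientation of the parameter space. The conventions of \cite{KM07} contain further signs, which depend only on indices, Betti numbers, and the types of the critical points. None of these ingredients is changed by conjugation or by a diffeomorphism, so they cancel from all identities below.

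\subsection{Qiu--Ye's local system}\label{subsec: local}

We recall the local system of \cite[\S2.2]{QY26} at $u=-1$, using the tangent vector of the link for the tangent framing.

Let $\eta\subset Y$ be a framed oriented link with $|\eta|$ components. The framing and the tangent vector trivialize $TY|_\eta$. Together with a unit section $\xi$ of the determinant line over $\eta$, they define $|\eta|$ loops in the $SO(3)\times U(1)$ frame bundle. The section is \emph{admissible} if an even number of these loops fail to lift to the spin$^c$ bundle. For a spin$^c$ connection $B$ with determinant connection $B^{\det}$, set
\[f_\eta(B)=\frac12\cdot\frac{i}{2\pi}\int_\eta\xi^*B^{\det}\in\R/\Z.\]
This is gauge invariant and independent of the admissible section. The fiber $\Gamma_\eta(B)\cong\Z$ is generated by symbols $u^\lambda$, where $\lambda\in\R$ lifts $f_\eta(B)$, subject to $u^{\lambda+1}=-u^\lambda$.

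Let $\nu\subset W$ be a union of properly embedded oriented surfaces, possibly intersecting each other, with $\partial\nu=\eta_1-\eta_0$. We write $\nu\cdot\nu$ for the sum of their normal Euler numbers relative to the framings, and $\chi(\nu)$ for the sum of their Euler characteristics. A spin$^c$ connection $A$ on $W$ acts by
\[\Gamma_\nu(A)(u^\lambda)=u^{\lambda+(c_\nu(A)+\nu\cdot\nu+\chi(\nu))/2},\qquad c_\nu(A)=\frac{i}{2\pi}\int_\nu F_{A^{\det}}.\]
Parallel transport in $\Gamma_\eta$ is the case of a product. The monodromy along the loop given by $g:Y\to S^1$ is $(-1)^{\langle[g],[\eta]\rangle}$, so $\Gamma_\eta$ is trivial if $[\eta]=0\in H_1(Y;\Z/2)$.

Whenever $f_\eta(B')=-f_\eta(B)$, we define
\[\kappa:\Gamma_\eta(B)\to\Gamma_\eta(B'),\qquad\kappa(u^\lambda)=(-1)^{|\eta|}u^{-\lambda}.\]
Note that $\kappa^2=1$.

\begin{lemma}\label{lem: kappa}
Suppose that $c_\nu$, $f_{\eta_0}$, and $f_{\eta_1}$ take opposite values on two connections $A$ and $A'$. Then $\kappa\circ\Gamma_\nu(A)=(-1)^{\nu\cdot\nu}\,\Gamma_\nu(A')\circ\kappa$.
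\end{lemma}

\begin{proof}
Put $c=c_\nu(A)$ and $e=\nu\cdot\nu+\chi(\nu)$. The two compositions send $u^\lambda$ to
\[(-1)^{|\eta_1|}u^{-\lambda-(c+e)/2}\quad\text{and}\quad(-1)^{|\eta_0|}u^{-\lambda+(-c+e)/2}.\]
Their ratio is $(-1)^{e+|\eta_0|+|\eta_1|}$. Since $\nu$ is oriented, we have $\chi(\nu)\equiv|\eta_0|+|\eta_1|\pmod2$.
\end{proof}

\subsection{Cubes}

In \cite[\S8]{Blo11}, the $U$-map is defined by removing a ball from $I\times Y$ and counting solutions asymptotic to a fixed reducible critical point on the new $S^3$ end. Filling in the ball adds a complex line to the index, and its complex orientation is used to orient the moduli spaces. Hence \ref{O3} also holds for cobordisms with such an end, with $k$ one less than the Dirac index of the filled cobordism.

A \emph{cube} consists of pairs $(Y_v,\eta_v)$ for $v\in\{0,1\}^l$ and cobordisms $(W_{vw},\nu_{vw})$ for $v\le w$, compatible with composition. Different directions correspond to handles attached in disjoint regions away from the base point. We also allow \emph{trivial directions}, in which nothing is attached, and at most one \emph{$U$-direction}, in which a ball is removed as above.

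A \emph{datum} $\fd$ consists of metrics and perturbations on the $Y_v$, and a family of these of dimension $|w-v|-1$ on each $W_{vw}$ with $v<w$. The faces of a family are the products of families obtained by breaking along intermediate vertices, and all moduli spaces are required to be regular. A datum defines a complex
\[C(\fd)=\bigoplus_v\check C(Y_v;\eta_v),\qquad D=\sum_{v\le w}\pm m_{vw}.\]
Here $m_{vv}$ is the Floer differential, and $m_{vw}$ counts possibly broken solutions of total index $1-|w-v|$. We use the following facts from \cite[\S\S4, 7, and 8]{Blo11}, with the signs and homology orientations of \cite[\S5]{QY26}.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} A datum on a union of faces extends to the cube. Adding a trivial direction therefore gives a \emph{comparison map} $c:C(\fd)\to C(\fd')$ for any two data. It is a chain map, triangular with respect to $\le$, and its diagonal entries are the usual continuation maps. Comparison maps chosen on two opposite faces extend to the cube.

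\item\label{C2} The group $\HMt(Y;\eta)$ is the homology of the cube with only a $U$-direction. Its cobordism maps come from the square formed by a cobordism and a $U$-direction. For all four versions, the comparison maps induce the canonical isomorphisms between the groups defined by different data, and these commute with the cobordism maps.
\end{enumerate}

\begin{remark}
On the $S^3$ end, we use the round metric and a small perturbation for which the Dirac operator has simple spectrum. Our symmetries do not preserve this perturbation. However, multiple eigenvalues occur in real codimension three. Thus any two such perturbations are joined by a path of such perturbations, unique up to homotopy, and in a comparison map we let the perturbation on this end move along the path. The critical points and the trajectory spaces on $S^3$ stay regular along it, so no new boundary terms appear.
\end{remark}

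\subsection{Our construction}

Conjugation replaces the spinor bundle by its complex conjugate. It sends a datum $\fd$ to a datum $\bar\fd$, and it gives bijections $\fa\mapsto\bar\fa$ and $\gamma\mapsto\bar\gamma$ of critical points and solutions. It intertwines the linearized operators, acting antilinearly on spinors, by $-1$ on forms, and trivially on the radial coordinate of the blow-up. Hence it induces
\[\rho:\det P_z(\fa,\fa_0)\to\det P_{\bar z}(\bar\fa,\bar\fa_0).\]
It also preserves admissibility of sections, so it changes the signs of $f_\eta$ and $c_\nu$.

\begin{definition}\label{defn: j}
On the summand of a Floer complex corresponding to $\fa$, define
\[\jmath=i^{\,n(\fa)+2b_1(Y)}\,\rho\otimes\kappa.\]
For a boundary-unstable generator of the bar complex, we replace $n(\fa)$ by $n(\fa)-1$, as in the usual grading of that complex.
\end{definition}

The map $\rho$ depends on $(\fa_0,z)$, but $\jmath$ does not. Indeed, by \ref{O1}, another choice adds a complex operator of some complex index $k$. This multiplies $\rho$ by $(-1)^k$ and increases $n(\fa)$ by $2k$.

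\begin{lemma}\label{lem: sign}
Let $m(\gamma)$ be the contribution of an unbroken solution $\gamma$ on $(W,\nu)$, including its sign and its action on the local system. Then
\[\jmath\circ m(\gamma)=i^{\,\deg(W,\nu)-\gr(\gamma)}\,m(\bar\gamma)\circ\jmath.\]
For a trajectory on a cylinder, the same holds with $\deg(W,\nu)=0$. In the bar complex, $\gr$ denotes the modified index.
\end{lemma}

\begin{proof}
For a trajectory, make the choices in \ref{O2}. Since conjugation commutes with gluing, $\rho\otimes\kappa$ intertwines $m(\gamma)$ and $m(\bar\gamma)$. The normalization contributes $i^{n(\fb)-n(\fa)}=i^{-\gr(\gamma)}$.

For a cobordism, consider the two summands in \ref{O3}. Conjugation changes the complex orientation of the Dirac operator by $(-1)^k$. It acts by $-1$ on the kernel and the cokernel of $d^*+d^+$, so it changes the homology orientation by $(-1)^{\iota(W)}$. By Lemma \ref{lem: kappa}, we obtain
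\[(\rho\otimes\kappa)\circ m(\gamma)=(-1)^{k+\iota(W)+\nu\cdot\nu}\,m(\bar\gamma)\circ(\rho\otimes\kappa).\]
After normalization, the exponent of $i$ is
\[n(\fb)-n(\fa)+2\big(b_1(Y_1)-b_1(Y_0)\big)+2k+2\iota(W)+2\,\nu\cdot\nu.\]
Substituting $n(\fb)-n(\fa)=2k-\iota(W)-\gr(\gamma)$, we find that $k$ only appears as $4k$. The result follows from \eqref{eq: iota}. In the bar complex, $n$ and $\gr$ are modified by the same amounts.
\end{proof}

The factor in Lemma \ref{lem: sign} does not depend on the spin$^c$ structure. This allows us to sum over all solutions in a cube. Define $T:C(\fd)\to C(\bar\fd)$ by
\[T=\bigoplus_v i^{\,s(v)}\jmath,\qquad s(v)=-\deg(W_{0v},\nu_{0v})-|v|.\]

\begin{proposition}\label{prop: cube}
We have $TD=i^{-1}\bar DT$, where $\bar D$ is the differential of $C(\bar\fd)$. Hence, for a comparison map $c:C(\bar\fd)\to C(\fd)$, the operator $J=cT$ is triangular and satisfies $JD=i^{-1}DJ$.
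\end{proposition}

\begin{proof}
Apply Lemma \ref{lem: sign} to each piece of each broken solution counted by $m_{vw}$. The indices of the pieces add up to $1-|w-v|$, so
\[\jmath\circ m_{vw}=i^{\,\deg(W_{vw},\nu_{vw})+|w-v|-1}\,\bar m_{vw}\circ\jmath.\]
By additivity, $s(w)-s(v)=-\deg(W_{vw},\nu_{vw})-|w-v|$.
\end{proof}

The same proof applies to the from and bar complexes. In particular, $J$ induces an operator on every version of $HM(Y;\eta)$.

\begin{lemma}\label{lem: bar}
Let $Y$ be a rational homology sphere. If $\fs=\bar\fs$, then $J$ is the identity on $\HMb(Y,\fs)$. If an orientation-preserving diffeomorphism $\phi$ fixes $\fs$, then it also acts as the identity on $\HMb(Y,\fs)$.
\end{lemma}

\begin{proof}
Choose a small perturbation with a single reducible critical point before the blow-up. The generators of the bar complex are the eigenlines of the Dirac operator. Let $\fa$ be a boundary-stable one. The operator $P_z(\fa,\fa_0)$ deforms to the sum of an invertible operator and a complex operator of some complex index $k$, so $\Lambda(\fa)$ has a preferred element.

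Pull-back by $\phi$ is complex linear and preserves the preferred elements. So does $\jmath$, since $i^{2k}(-1)^k=1$. The continuation map between generators of the same grading counts one reducible solution, because the abelian equations have a unique solution and the spinor spans a complex line. This solution is positive for the complex orientations, as it is for a constant family of data. Thus both operators fix $\fa$. Both commute with $U$ (for $J$, by Lemma \ref{lem: sign}), so they fix every generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: grading}]
Proposition \ref{prop: cube} for a trivial direction shows that $T$ intertwines a comparison map with its conjugate. By \ref{C2}, the operator $J$ on $HM(Y;\eta)$ is independent of the datum, and $J^2$ is induced by $T^2$. Since $\rho^2=1$ and $\kappa^2=1$, the map $T^2$ is multiplication by $(-1)^{n(\fa)+s(v)}$. This is the sign of the canonical $\Z/2$-grading, where in the cone of $U$ the source is unshifted.

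Hence $J^4=1$, and we define $HM_{[a]}(Y;\eta)$ to be the $i^a$-eigenspace. More precisely, $J$ is an involution defined over $R$ on the even part, and it is $i$ times an involution defined over $R$ on the odd part. We take the eigenspaces of these two involutions, which gives a decomposition over $R$.

Proposition \ref{prop: cube} for the cube formed by $(W,\nu)$, together with \ref{C2}, gives
\[J\circ HM(W;\nu)=i^{\deg(W,\nu)}\,HM(W;\nu)\circ J.\]
For the $U$-direction, it gives $JU=UJ$. This proves (2) and (3). Finally, $\HMt(S^3)$ is the kernel of $U$ on $\HMc(S^3)$, which is a quotient of $\HMb(S^3)$. It lies in degree $0$ by Lemma \ref{lem: bar}.
\end{proof}

\section{Graded triangle}\label{sec: triangle}

In this section, we prove Theorem \ref{thm: triangle}. The kernel of $H_1(\partial M;\Z/2)\to H_1(M;\Z/2)$ has dimension one. After a cyclic relabeling, we assume that it is generated by $\gamma_2$.

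\begin{lemma}\label{lem: spin}
Every spin structure on $Y_1$ extends over $W_1$. The cobordism $W_2$ is spin, and $W_0$ is not. Moreover,
\[\sum_t\deg(W_t)=-3\quad\text{and}\quad\sum_t\iota(W_t)=1.\]
\end{lemma}

\begin{proof}
The cobordism $W_t$ is the union of $M\times I$ and a $4$-ball, whose boundary consists of $\partial M\times I$ and the two filling solid tori. Hence a spin structure on $M$ extends over $W_t$ if and only if it extends over $Y_t$ and $Y_{t+1}$. It extends over $Y_t$ if and only if its quadratic form $Q$ on $H_1(\partial M;\Z/2)$ vanishes on $\gamma_t$.

The restriction $H^1(Y_2;\Z/2)\to H^1(M;\Z/2)$ is an isomorphism, so every spin structure on $M$ extends over $Y_2$. This proves the claims about $W_1$ and $W_2$. It also gives $Q(\gamma_0)+Q(\gamma_1)=Q(\gamma_2)+1=1$, so $W_0$ is not spin.

The three slopes cut the circle of slopes into three arcs, one for each $W_t$. The signature of $W_t$ is $1$, $0$, or $-1$ according as the rational longitude lies in the interior of its arc, at an endpoint, or outside. Hence $\sum_t\sigma(W_t)=-1$. Since $\sum_t\chi(W_t)=3$, both formulas follow.
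\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: triangle}]
Let $K_1\subset Y_1$ be the core of the filling solid torus. Let $\nu_0$ be the cocore disk of $W_0$, and let $\nu_1$ be the core disk of $W_1$. By \cite[Corollary 4.1]{QY26}, the sequence
\[HM(Y_0)\xrightarrow{HM(W_0;\nu_0)}HM(Y_1;K_1)\xrightarrow{HM(W_1;\nu_1)}HM(Y_2)\xrightarrow{HM(W_2)}HM(Y_0)\]
is an exact triangle. The proof is on the chain level, so it applies over $R$.

Give $K_1$ the framing of the $2$-handle of $W_1$. Then $\nu_1\cdot\nu_1=0$, and $\nu_0\cdot\nu_0=-1$ because $\nu_0\cup\nu_1$ is a sphere of square $-1$. By Theorem \ref{thm: grading} and Lemma \ref{lem: spin}, the three maps have the required degrees. It remains to identify $HM(Y_1;K_1)$ with $HM(Y_1)$ as a graded module.

The knot $K_1$ is isotopic to $\gamma_2$, so it is zero in $H_1(Y_1;\Z/2)$ and $\Gamma_{K_1}$ is trivial. We need a trivialization in which $\kappa=1$. If $\fs\ne\bar\fs$, choose any trivialization for $\fs$ and transport it to $\bar\fs$ by $\kappa$.

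If $\fs=\bar\fs$, then $\kappa$ acts on the trivial local system by a constant sign. Choose a spin structure inducing $\fs$ and extend it over $W_1$. The gauge class of the spin connection $A$ is fixed by conjugation. By Lemma \ref{lem: kappa}, the isomorphism $\Gamma_{\nu_1}(A)$ intertwines $\kappa$ with the identity of $\Gamma_\emptyset=\Z$. Hence the sign is $1$.
\end{proof}

\section{Spectral sequence}\label{sec: ss}

In this section, we prove Theorems \ref{thm: differentials} and \ref{thm: limit}. Both statements are unchanged by a field extension, so we assume that $i\in\bF$. Every cube has a $U$-direction, which we omit from the notation.

Fix a diagram of $L$ with $l=n_++n_-$ crossings, and a base point on $L$ away from the crossings. For $v\in\{\infty,0,1\}^l$, let $L_v$ be the corresponding resolution, where $\infty$ leaves a crossing unchanged, and let $Y_v=-\Sigma_2(L_v)$. Varying one coordinate gives a surgery triad, whose cobordisms are the double branched covers of saddles.

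The link $\eta_v$ has two components for each crossing: the core of the filling solid torus, and a fixed curve outside it that is parallel to the $\infty$-slope. The surface in a surgery cobordism is the union of the core disk, the cocore disk, and the cylinders over the other components. The spectral sequence \eqref{eq: ss} comes from the cube $\{0,1\}^l$, filtered by $|v|$. We use two facts from \cite[\S5]{QY26}; see also \cite[Proposition 9.1]{Blo11} and \cite[\S\S6 and 8]{Sca15}.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For the double branched cover of an unlink with $b+1$ components, $\HMt$ is the exterior algebra $\Lambda^*V$ on a space of dimension $b$. The summands $\Lambda^kV$ are the homogeneous parts for the rational grading. Up to sign, a merge induces the natural projection, and a split induces the wedge product with the new generator. After trivializing the local systems, $(E^1,d^1)$ is the reduced odd Khovanov complex. The summand $\Lambda^kV_v$ has
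\[h=|v|-n_-,\qquad q=b_1(Y_v)-2k+|v|+n_+-2n_-.\]

\item\label{S2} Let $1\le p\le l$. For $x\in\{\infty,0,1\}$, let $H_x$ be the homology of the cube $\{0,1\}^{p-1}\times\{x\}\times\{\infty\}^{l-p}$. Then there is an exact triangle $H_\infty\to H_0\to H_1\to H_\infty$. Each map is defined by the cube joining its source and target through the surgery cobordisms in the $p$-th coordinate.
\end{enumerate}

\subsection{The covering involution}

The covering involution $\tau$ acts on all the above manifolds and fixes the path of base points. We take every component of $\eta_v$ to be the preimage of an arc with endpoints on $L_v$. Then $\tau$ preserves each component and reverses its orientation. It preserves the homotopy class of each framing, since it acts by $-1$ on the homology of the peripheral torus. It also preserves each component of the surfaces $\nu$ and reverses its orientation.

Reversing a component of $\eta_v$ changes the associated frame of $TY_v$ by a constant rotation, so it does not affect admissibility. Therefore pull-back by $\tau$ changes the signs of $f_\eta$ and $c_\nu$, just as conjugation does.

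Pull-back is complex linear on spinors, so it acts on the sets $\Lambda(\fa)$ without any normalization. Let $\tau^\sharp$ be this action tensored with $\kappa$. If $W$ is one of our cobordisms, then $W/\tau=S^3\times I$. Hence $\tau$ acts by $-1$ on all three spaces in the definition of a homology orientation. With Lemma \ref{lem: kappa}, this gives
\begin{equation}\label{eq: tau}
\tau^\sharp\circ m(\gamma)=(-1)^{\iota(W)+\nu\cdot\nu}\,m(\tau^*\gamma)\circ\tau^\sharp.
\end{equation}
It follows that
\[\bigoplus_v(-1)^{\iota(W_{0v})+\nu_{0v}\cdot\nu_{0v}}\,\tau^\sharp:C(\fd)\to C(\tau^*\fd)\]
is a chain map. Composing it with a comparison map, we obtain a triangular chain map of $C(\fd)$, again denoted by $\tau$. The maps $\tau^\sharp$ and $\jmath$ commute, and both intertwine comparison maps. Hence, on each $\HMt(Y_v;\eta_v)$, the operator $\tau$ is an involution commuting with $J$.

\begin{definition}
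A vector has \emph{weight} $(a,\epsilon)\in\Z/4\times\Z/2$ if $J$ acts on it by $i^a$ and $\tau$ acts on it by $(-1)^\epsilon$. In this case, we set $\beta=a+2\epsilon\in\Z/4$. The weight of a cobordism is
\[\wt(W,\nu)=\big(\deg(W)+2\,\nu\cdot\nu,\ \iota(W)+\nu\cdot\nu\big).\]
\end{definition}

By Theorem \ref{thm: grading} and \eqref{eq: tau}, a cobordism map shifts the weight by $\wt(W,\nu)$. Since $\iota(W)\equiv\deg(W)\pmod2$, it shifts $\beta$ by
\begin{equation}\label{eq: beta}
\deg(W)+2\iota(W)\equiv-\deg(W)\pmod4,
\end{equation}
which does not involve $\nu$. The differential of a cube has weight $(-1,0)$.

\begin{lemma}\label{lem: untwist}
Suppose that $v\in\{0,1\}^l$ or that $L_v$ is a knot. Then a trivialization of the local system gives an isomorphism $\HMt(Y_v;\eta_v)\cong\HMt(Y_v)$ of weight $(0,0)$ or $(2,1)$. In particular, it preserves $\beta$.
\end{lemma}

\begin{proof}
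In the first case, the two components of $\eta_v$ at each crossing are homologous modulo $2$, so the local system is trivial. Only the torsion spin$^c$ structure contributes. The involution $\tau$ fixes every spin structure, because $H_1(Y_v)$ is generated by invariant knots whose framings it preserves. Thus the gauge class of a spin connection is fixed by both symmetries, and both act on the fiber over it by the same sign $\kappa$.

In the second case, $H_1(Y_v)$ has odd order and $\tau$ acts on it by $-1$. Hence the local system is trivial, $\tau^*\fs=\bar\fs$ for all $\fs$, and exactly one spin$^c$ structure is self-conjugate. Each $\fs$ has a unique gauge class $B_\fs$ of connections with flat determinant. Both symmetries send $B_\fs$ to $B_{\bar\fs}$ and act on the fibers by $\kappa$. Let $\theta$ be the sign of $\kappa$ for the self-conjugate structure. Since $\kappa^2=1$, we can choose generators $x_\fs$ of the fibers with $\kappa x_\fs=\theta x_{\bar\fs}$ for all $\fs$.

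In both cases, the trivialization multiplies $J$ and $\tau$ by a common sign.
\end{proof}

\subsection{The differentials}

\begin{lemma}\label{lem: unlink}
For an unlink with $b+1$ components and the empty link $\eta$, the summand $\Lambda^kV$ has weight $(2b+k,k)$. Hence $\beta=2b-k$ on it.
\end{lemma}

\begin{proof}
The generator of $\HMt(S^3)$ has weight $(0,0)$ by Lemma \ref{lem: bar}. The cobordisms of a merge and a split have $\chi=1$ and $\sigma=0$, so their weights are $(-2,0)$ and $(-1,1)$, respectively.

Both operators preserve the rational grading, and hence the line $\Lambda^0V$. This line maps isomorphically to $\HMt(S^3)$ under $b$ merges, so it has weight $(2b,0)$. The space $\Lambda^kV$ is spanned by the images of such lines for unlinks with $b+1-k$ components under $k$ splits. These images have weight $(2(b-k)-k,k)=(2b+k,k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: differentials}]
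The operators $J$ and $\tau$ on the cube preserve the filtration and satisfy $JD=i^{-1}DJ$ and $\tau D=D\tau$. Hence they act on every page, and the same relations hold for $d^r$. On $E^1$, they act vertex by vertex, as multiples of the operators on $\HMt(Y_v;\eta_v)$ by roots of unity. Therefore every page is the direct sum of its weight spaces, and $d^r$ has weight $(-1,0)$.

At a fixed vertex, Lemmas \ref{lem: untwist} and \ref{lem: unlink} show that both $\beta$ and $\epsilon$ equal $-k$ plus a constant on $\Lambda^kV_v$. By \ref{S1}, the same is true of $\delta$ and $q/2$. Thus
\begin{equation}\label{eq: constants}
\beta-\delta\pmod4\qquad\text{and}\qquad\epsilon-q/2\pmod2
\end{equation}
are constant on each vertex. Every edge map of $d^1$ is nonzero, lowers $\beta$ and $\delta$ by one, and preserves $\epsilon$ and $q$. Since the cube is connected, the quantities \eqref{eq: constants} are constant on all of $E^1$.

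Consequently, $\delta$ modulo $4$ descends to every page, and $d^r$ lowers it by one. As $d^r$ raises $h$ by $r$, it raises $q/2$ by $r-1$ modulo $4$. This proves (2). On the other hand, $d^r$ preserves $\epsilon$, and hence $q/2$ modulo $2$. So it vanishes unless $r$ is odd, which proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: width}]
Three consecutive $\delta$-gradings are distinct modulo $4$, so the $\delta$-grading itself descends to every page. The only integer in $[-2,2]$ congruent to $-1$ modulo $4$ is $-1$.
\end{proof}

\subsection{The limit}

Let $H$ be the homology of one of the cubes in \ref{S2}. The cubical filtration shows that $H$ has a composition series, invariant under $J$ and $\tau$, whose quotients are lines with weights. Let $\ch(H)$ be the multiset of these weights. It is the multiset of weights of the $E^\infty$-page. Comparison maps intertwine the operators on $E^1$, so $\ch(H)$ does not depend on any choices.

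Put $Y=Y_{(\infty,\dots,\infty)}$ and $\eta=\eta_{(\infty,\dots,\infty)}$. Let $(W,\nu)$ be the composition of the $l$ surgery cobordisms from $Y$ to $Y_{(0,\dots,0)}$.

\begin{lemma}\label{lem: collapse}
The multiset of weights of the page $E^\infty$ of \eqref{eq: ss} is $\ch(\HMt(Y;\eta))$ shifted by $\wt(W,\nu)$.
\end{lemma}

\begin{proof}
Consider the triangle in \ref{S2}, and let $g_x$ be the map with source $H_x$. Choose the comparison maps defining $J$ and $\tau$ on the three cubes, and extend them over the cubes defining the maps $g_x$ by \ref{C1}. Proposition \ref{prop: cube} and \eqref{eq: tau} show that $g_x$ intertwines the operators up to a shift $w_x$ of weights. Here $w_x$ is the weight of the surgery cobordism at the initial vertex.

The three core disks and the three cocore disks pair up into three spheres of square $-1$. With Lemma \ref{lem: spin}, we obtain
\[w_\infty+w_0+w_1=(-3-6,\,1-3)=(-1,0)\in\Z/4\times\Z/2.\]
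By exactness, $\ch(H_\infty)$ is the union of $\ch(\ker g_0)$ shifted by $-w_\infty$ and $\ch(\operatorname{coker}g_0)$ shifted by $w_1$.

The cube $\{0,1\}^p\times\{\infty\}^{l-p}$ is the mapping cone of the chain map inducing $g_0$. By the definition of the operators on it, its multiset of weights is the union of $\ch(\ker g_0)$ and $\ch(\operatorname{coker}g_0)$ shifted by $(-1,0)-w_0=w_\infty+w_1$. This is $\ch(H_\infty)$ shifted by $w_\infty$. Applying this for $p=1,\dots,l$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: limit}]
We shift all weights on the cube by $-\wt(W,\nu)$, and further by $(2,1)$ if Lemma \ref{lem: untwist} for $Y$ requires it. By Lemma \ref{lem: collapse}, the weight spaces of $E^\infty$ and $\HMt(Y)$ then have the same dimensions. It remains to determine the two constants in \eqref{eq: constants}.

We first claim that
\[\sigma(W)=\sigma-n_-.\]
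Cap off the circles of the all-zero resolution by disks. Without changing the signature, this turns $W$ into the double cover of $B^4$ branched over the pushed-in state surface $S$, with boundary $\Sigma_2(K)$. By Gordon--Litherland \cite{GL78}, we have $\sigma=\sigma(W)+e(S)/2$, where $e(S)$ is the normal Euler number. A positive crossing contributes $0$ to $e(S)$, and all negative crossings contribute the same amount. For the unknot diagram with one negative crossing, $W$ is the first cobordism of the triad $(S^3,S^3,S^1\times S^2)$ and has signature $-1$. This proves the claim.

Let $b=b_1(Y_{(0,\dots,0)})$, and consider $\Lambda^0V$ at the initial vertex. It has $\delta=(b+n_+)/2$. By Lemmas \ref{lem: untwist} and \ref{lem: unlink} and \eqref{eq: beta}, it has
\[\beta=2b+\deg(W)=2b+\tfrac12b-\tfrac32(n_++\sigma).\]
For a knot, both $\sigma$ and $q$ are even, and hence so is $b+n_+$. Therefore
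\begin{equation}\label{eq: beta delta}
\beta-\delta=2(b-n_+)-\tfrac32\sigma\equiv\tfrac12\sigma\pmod4.
\end{equation}

Next, write $\epsilon=(q+\sigma)/2+\epsilon_0$ for a constant $\epsilon_0\in\Z/2$. Consider the sum of $(-1)^{a+\epsilon}$ over all weights of a page, with multiplicity. It is the same for all pages, since $d^r$ has weight $(-1,0)$. By \eqref{eq: beta delta}, we have $a+\epsilon\equiv h+\epsilon_0\pmod2$. The Jones polynomial of a knot takes the value $1$ at $1$, so the sum on $E^2$ is $(-1)^{\epsilon_0}$.

On $\HMt(Y)$, the sum is the difference of the Euler characteristics of the two eigenspaces of $\tau$. Each eigenspace of $\tau$ in $\HMc(Y)$ is a sum of $U$-towers in even degree and a finite-dimensional module. The Euler characteristic of the corresponding eigenspace in $\HMt(Y)$ is the number of towers, which is the rank of the eigenspace in $\HMb(Y)$. On $\HMb(Y)$, the involution exchanges the summands for $\fs\ne\bar\fs$ in pairs, and it is the identity on the remaining summand by Lemma \ref{lem: bar}. Hence the sum is $1$, and $\epsilon_0=0$.

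We conclude that $a=\beta+2\epsilon=\delta+\sigma/2+q+\sigma=\frac32(q+\sigma)-h$ modulo $4$.
\end{proof}

\section{Comparison with instanton homology}\label{sec: instanton}

In this section, we prove Theorem \ref{thm: instanton}. All coefficients are in $\C$.

For every surgery triad, the groups $I^\sharp(Y_t)$ fit into an exact triangle of cobordism maps for suitable bundles. The degrees are $\deg(W_t)+2\,S_t\cdot S_t$ for some closed surfaces $S_t\subset W_t$, and they add up to $-1$ modulo $4$; see \cite[Proposition 7.1 and \S7.5]{Sca15}, \cite[\S2]{BS21}, and \cite[\S5]{LPS22}. The self-intersection is even in a spin cobordism. By Lemma \ref{lem: spin}, it must then be odd in the remaining one. Hence the degrees are the same as in Theorem \ref{thm: triangle}.

We call $Y$ \emph{matched} if $\HMt(Y)$ and $I^\sharp(Y)$ are isomorphic as $\Z/4$-graded vector spaces. For example, $S^3$ is matched.

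\begin{lemma}\label{lem: two of three}
Suppose that $\dim\HMt(Y_t)=\dim I^\sharp(Y_t)$ for all members of a triad, and that one of the three dimensions is the sum of the other two. If two members are matched, then so is the third.
\end{lemma}

\begin{proof}
After a cyclic relabeling, the sum is attained at $Y_1$. Then $F_2=0$ in both theories. In each theory, the Poincar\'e polynomials in $\Z[x]/(x^4-1)$ satisfy
\begin{equation}\label{eq: poincare}
P(Y_1)=x^{\deg F_0}P(Y_0)+x^{-\deg F_1}P(Y_2),
\end{equation}
with the same exponents. Any two of the polynomials determine the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: instanton}]
(1) In both theories, a rational homology sphere $Y$ has Euler characteristic $|H_1(Y)|$. By induction and the exact triangles, both dimensions equal $|H_1(Y)|$ for a formal L-space. Lemma \ref{lem: two of three} applies at each step of the induction.

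(2) Suppose that $S^3_n(K)$ is a formal L-space. It is an L-space in both theories. Put $m=2g(K)-1$ if $n>0$, and $m=1-2g(K)$ if $n<0$. For every slope $p/q$, including $1/0$, both groups of $S^3_{p/q}(K)$ have dimension
\[N(p,q)=|mq|+|p-mq|.\]
For $I^\sharp$, this is the dimension formula of \cite{BS21} for instanton L-space knots; the integral slopes, including $0$, are in \cite[Theorem 1.1]{LPS22}. For $\HMt$ and $p\ne0$, it follows from \cite[Proposition 9.6]{OS11} and the isomorphism with Heegaard Floer homology \cite{KLT20}. For $p=0$, the triangles show that the dimension is within $1$ of both $N(1,1)$ and $N(-1,1)$. These two numbers are $2|m|\pm1$, so the dimension is $2|m|$.

Consider a triangle in the Farey tessellation. Its vertices form a triad, and they cut the circle of slopes into three arcs. The slopes $\infty$ and $m$ are Farey neighbors, so they lie in the closure of one arc. Choose primitive vectors $\alpha,\alpha'$ for the endpoints of this arc such that $\alpha+\alpha'$ represents the third vertex. Then neither of the linear forms $q$ and $p-mq$ takes opposite signs on $\alpha$ and $\alpha'$. Hence $N(\alpha+\alpha')=N(\alpha)+N(\alpha')$, and Lemma \ref{lem: two of three} applies to every Farey triangle.

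By (1), both endpoints of the edge from $\infty$ to $n$ are matched. Since the dual graph of the tessellation is connected, all slopes are matched.

(3) Scaduto's spectral sequence from $\Kh(K)$ to $I^\sharp(-\Sigma_2(K))$ is $\Z/4$-graded, with differentials of degree $-1$ \cite[Theorem 1.1]{Sca15}. In our convention for the signature, the grading on its second page is $\frac32q-h-\frac12\sigma$. As $\sigma$ is even, this agrees modulo $4$ with the grading $a$ in Theorem \ref{thm: limit}. Its parity is that of $\delta+\sigma/2$. Hence both spectral sequences collapse, and their limits have the same graded dimensions.
\end{proof}

\begin{example}
Let $K$ be the right-handed trefoil, and let $P_n$ be the Poincar\'e polynomial of $\HMt(S^3_n(K))$. Since $S^3_1(K)$ is an L-space, Lemma \ref{lem: bar} gives $P_1=1$. Applying \eqref{eq: poincare} to the triads with slopes $(\infty,0,1)$ and $(\infty,-1,0)$, we obtain
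\[P_0=x^{-1}+x^2P_1=x^2+x^3\quad\text{and}\quad P_{-1}=x^2+xP_0=1+x^2+x^3.\]
Thus the two generators of $\HMt(\Sigma(2,3,7))$ in rational grading $0$ are separated by the $\Z/4$-grading.
\end{example}

\section{Further directions}\label{sec: further}

We do not know whether every rational homology sphere is matched. The almost-rational plumbings are a natural next case, because the $\Z/2$-graded isomorphism is known for them \cite{ABDS22}. The triangles used there need not split, so Lemma \ref{lem: two of three} does not suffice.

The instanton homology of a knot also has a $\Z/4$-grading, through its description by singular instantons \cite{KM11}. It would be interesting to know whether Definition \ref{defn: j} has a counterpart for sutured monopole homology. The difficulty is that conjugation exchanges the two extremal summands in the Floer homology of a closure, and only one of them is the sutured invariant.

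\end{document}
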